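\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\CofCat}{\mathsf{CofCat}}
\newcommand{\QCat}{\mathsf{QCat}}
\newcommand{\nf}{\operatorname{N_f}}
\newcommand{\ns}{\operatorname{N_s}}
\newcommand{\Dg}{\operatorname{Dg}}
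\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\HomL}{\operatorname{Hom}^{\mathrm{L}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rd}{\mathrm{R}}
\newcommand{\bd}{\partial}
\newcommand{\sD}{\Delta_\sharp}
\newcommand{\sL}{\Lambda_\sharp}
\newcommand{\cto}{\rightarrowtail}
\newcommand{\weto}{\xrightarrow{\sim}}
\newcommand{\from}{\colon}

\title{A Short Comparison of Cofibration Categories\\
and Cocomplete Quasicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Szumi{\l}o's theorem that $\kappa$-cocomplete
cofibration categories and $\kappa$-cocomplete quasicategories form equivalent
fibration categories, for every regular cardinal $\kappa$. The proof replaces
the quasicategory of frames by a smaller semisimplicial set, where one filling
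argument accounts for both inner horns and colimits.
\end{abstract}

\section*{Introduction}

Cofibration categories describe homotopy colimits by explicit constructions,
while quasicategories describe them by universal properties. Szumi{\l}o
\cite{Sz14,Sz17} showed that the two descriptions lead to the same homotopy
theory. The aim of this paper is a simpler proof of his result
(Theorems \ref{thm:cofcat}, \ref{thm:qcat}, \ref{thm:exact} and
\ref{thm:main}), with the same fibrations, the same functor and the same range
of cardinals.

\begin{theorem*}
Let $\kappa$ be an infinite regular cardinal. The category $\CofCat_\kappa$ of
small $\kappa$-cocomplete cofibration categories and the category
$\QCat_\kappa$ of small $\kappa$-cocomplete quasicategories are complete
fibration categories. The quasicategory of frames defines a continuous exact
functor $\nf \from \CofCat_\kappa \to \QCat_\kappa$, and this functor is a weak
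equivalence.
\end{theorem*}

Two steps are responsible for most of the simplification. The first is
Proposition \ref{prop:join}, a lifting property that follows from a short
induction on the vertices of a simplex. One special case says that $\nf\C$ is a
quasicategory and another one identifies its colimits. The argument is the same
for finite and infinite colimits.

The second is that we never show that two functors are inverse to each other.
We verify the approximation properties for $\nf$ instead. As a result, no
construction has to be natural, and we do not need to compute the homotopy
category or the mapping spaces of $\nf\C$.

\subsection*{Earlier proofs}

A simplex of $\nf\C$ is an infinite diagram in $\C$, and this is the source of
most of the work in \cite{Sz14}. Horns are filled there by comparing categories
of diagrams over generalized horns. Universal cones are treated through
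augmented diagram categories and Kan extensions. For $\kappa = \aleph_0$ the
relevant colimits need not exist in $\C$, so the theory of cones is developed
a second time using a filtration.

Kapulkin and Szumi{\l}o \cite{KS} later identified $\nf\C$ with the simplicial
localization of $\C$, and Cisinski \cite[Chapter 7]{Ci19} studied (co)limits in
such localizations directly. Cherradi \cite{Ch} recently gave another proof of
the equivalence for $\kappa = \aleph_0$, in its dual form and in terms of
localization. His paper builds on Cisinski's description of mapping spaces, on
localized injective model structures, and on Meier's theorem \cite{Me} that
fibration categories are fibrant relative categories. Like ours, his argument
ends with a version of Cisinski's criterion for weak equivalences. We make no
use of the theory of simplicial localization.

\subsection*{Semisimplicial methods}

That degeneracies can be discarded and later restored goes back to Rourke and
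Sanderson \cite{RS}; see \cite{Ha,St} for higher categories. Schwede \cite{Sc}
tensored frames in a cofibration category with finite semisimplicial sets, and
our objects $X(A)$ are a variant of his construction. The semisimplicial set
$\ns\C$ that we use is described, dually, in the introduction of Sattler's
paper \cite{Sa}. He states there that Szumi{\l}o's equivalence factors through
it and becomes simpler, and defers the proof to a companion note, which we have
not been able to locate. The idea of working with $\ns\C$ is therefore his. We
do not need his comparison of marked semisimplicial sets with quasicategories.

\subsection*{The new proof}

Sections \ref{sec:cofcat} and \ref{sec:qcat} construct the two fibration
categories. They follow \cite{Sz14}, with a simpler description of fibrations
and a simpler path object. They also list the results that we take from the
literature. Each of those concerns either cofibration categories alone or
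quasicategories alone, and no result of \cite{Sz14} is assumed.

In Section \ref{sec:frames} we prove that $\nf$ is exact. Degeneracies are
dealt with once, in Proposition \ref{prop:degeneracies}, by an argument taken
from \cite{Sz14}. The treatment of horns and cones that follows it is the main
new ingredient.

In Section \ref{sec:diagrams} we prove that $\nf$ is a weak equivalence. The
category $\Dg\Q$, the map $\Psi$, the plan of testing $\Psi$ against boundary
inclusions, and the use of sequences when $\kappa = \aleph_0$ all come from
\cite{Sz14}. So does the filtration of Section \ref{sec:weights}. We write it
in a closed form which reduces its main property to a small homology
computation. The case $\kappa = \aleph_0$ needs a construction of its own only
in that subsection.

The cardinal $\kappa$ is fixed throughout. When general theorems are applied to
the large categories $\CofCat_\kappa$ and $\QCat_\kappa$, we regard these as
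small in a larger universe.

\section{Cofibration categories}\label{sec:cofcat}

In this section we recall the elementary theory of cofibration categories,
organize them into a fibration category, and record one lemma on diagrams.

\subsection{Definitions and standard facts}

\begin{definition}
A \emph{($\kappa$-cocomplete) cofibration category} is a category with two
subcategories containing all isomorphisms, the \emph{weak equivalences}
($\weto$) and the \emph{cofibrations} ($\cto$), subject to the following
axioms. Morphisms in both are \emph{acyclic cofibrations}.
\begin{enumerate}[label=(\arabic*)]
\item If $gf$ and $hg$ are weak equivalences, then so are $f$, $g$ and $h$
  (``2 out of 6'').
\item There is an initial object and all morphisms out of it are cofibrations.
\item Pushouts of cofibrations along arbitrary morphisms exist, and so do
  $\kappa$-small coproducts. Both operations preserve cofibrations and acyclic
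  cofibrations.
\item If $\kappa > \aleph_0$, then every sequence of (acyclic) cofibrations
  $X_0 \cto X_1 \cto \cdots$ has a colimit $X_\infty$, and $X_0 \to X_\infty$
  is an (acyclic) cofibration.
\item Every morphism is a cofibration followed by a weak equivalence.
\end{enumerate}
We call the colimits in (2)--(4) \emph{basic}. A functor is \emph{exact} if it
preserves cofibrations, acyclic cofibrations and basic colimits. It is a
\emph{weak equivalence} if in addition it induces an equivalence of homotopy
categories. Small cofibration categories and exact functors form the category
$\CofCat_\kappa$.
\end{definition}

\emph{Fibration categories} and their exact functors are defined by dualizing
the case $\kappa = \aleph_0$. A fibration category is \emph{complete} if the
dual axioms also hold for towers and all small products. An exact functor is
\emph{continuous} if it preserves small products and limits of towers of
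fibrations.

We use the following standard results and their duals.

\begin{description}
\item[Gluing Lemma] (\cite[Lemma 1.4.1 and Theorem 9.3.5]{RB}).
  Basic colimits carry levelwise weak equivalences to weak equivalences. In
  particular, weak equivalences are stable under pushout along cofibrations.
\item[Brown's lemmas] (\cite[Part I]{Br}).
  Exact functors preserve weak equivalences. In the presence of the other
  axioms of a fibration category, factorizations exist as soon as every
  diagonal factors as a weak equivalence $Y \to \Path Y$ followed by a
  fibration $\Path Y \to Y \times Y$. Namely, $X \to Y$ is the composite of a
  weak equivalence $X \to \Path Y \times_Y X$ and a fibration
  $\Path Y \times_Y X \to Y$.
\item[Approximation Theorem] (\cite[Th\'eor\`eme 3.19]{Ci10}).
  An exact functor $G \from \C \to \D$ is a weak equivalence if and only if
  \begin{itemize}[leftmargin=4em]
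  \item[(App1)] $G$ reflects weak equivalences, and
  \item[(App2)] for every $f \from GA \to Y$ there are $i \from A \to B$ and
    weak equivalences $t \from GB \to Z$ and $s \from Y \to Z$ with
    $t \circ Gi = sf$.
  \end{itemize}
\end{description}

\subsection{The fibration category of cofibration categories}

\begin{definition}
An exact functor $P \from \C \to \D$ is a \emph{fibration} if the following
hold for all objects $A$ and morphisms $f$ of $\C$.
\begin{enumerate}[label=(F\arabic*)]
\item Every isomorphism out of $PA$ is the image of an isomorphism out of $A$.
\item Every acyclic cofibration out of $PA$ is the image of an acyclic
  cofibration out of $A$.
\item Every factorization of $Pf$ as a cofibration followed by a weak
  equivalence is the image of such a factorization of $f$.
\end{enumerate}
\end{definition}

\begin{remark}
These are the fibrations of \cite{Sz14}. In place of (F2), that paper asks, for
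each $f \from A \to B$, for a lift of every \emph{pseudofactorization}
$tj = v \circ Pf$, where $j$ is a cofibration, $t$ a weak equivalence and $v$
an acyclic cofibration. The case where $f$ and $t$ are identities gives (F2).
Conversely, we can lift $v$ to $u$ by (F2) and then apply (F3) to $uf$.
\end{remark}

\begin{lemma}\label{lem:acyclic}
A fibration $P$ is a weak equivalence if and only if it reflects weak
equivalences and every cofibration out of an object $PA$ is the image of a
cofibration out of $A$. In that case $P$ is surjective on objects.
\end{lemma}

\begin{proof}
If cofibrations lift, then (App2) follows by factoring $PA \to Y$. Conversely,
apply (App2) to a cofibration $PA \cto Y$. After factoring
$PB \amalg_{PA} Y \to Z$ we may assume that $PB \to Z$ is an acyclic
cofibration. Lift it to $B \to B'$ by (F2). Then $PA \cto Y \weto PB'$ is a
factorization of the image of $A \to B'$, and it lifts by (F3). For the last
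claim let $A$ be initial.
\end{proof}

\begin{theorem}\label{thm:cofcat}
With these fibrations and weak equivalences, $\CofCat_\kappa$ is a complete
fibration category.
\end{theorem}

\begin{proof}
Both classes are subcategories containing the isomorphisms, and ``2 out of 6''
is inherited from equivalences of categories. The category with one morphism is
terminal, and every functor to it is a fibration.

Let $P \from \C \to \D$ be a fibration and $\B \to \D$ an exact functor. Define
cofibrations and weak equivalences in $\B \times_\D \C$ componentwise. To
construct a basic colimit, form it in $\B$ and in $\C$. The two images in $\D$
are canonically isomorphic, so by (F1) we can make them equal, and the
resulting pair is a colimit. To factor a morphism, factor it in $\B$ and use
(F3). Thus $\B \times_\D \C$ is a cofibration category, and a functor into it
is exact if and only if its components are. So it is a pullback in
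$\CofCat_\kappa$. Its projection to $\B$ inherits (F1)--(F3) from $P$, and also
the conditions of Lemma \ref{lem:acyclic} if $P$ is acyclic. The same reasoning
applies to products, where no lifting is needed, and to towers of fibrations,
where we lift one stage at a time.

It remains to find path objects. Let $\Path\C$ be the category of all cospans
of weak equivalences $X_0 \to X_{01} \leftarrow X_1$, with \emph{levelwise}
cofibrations and weak equivalences. It has levelwise basic colimits by the
Gluing Lemma. Given an object $X$ and cofibrations $X_i \cto Z_i$ for
$i = 0, 1$, put
\[ W = X_{01} \amalg_{X_0 \amalg X_1} (Z_0 \amalg Z_1). \]
If these cofibrations are acyclic, then $Z_{01} = W$ extends them to an acyclic
cofibration $X \to Z$. If instead $X \to Y$ is a morphism and
$X_i \cto Z_i \weto Y_i$ are factorizations, then any factorization
$W \cto Z_{01} \weto Y_{01}$ extends them to a factorization of $X \to Y$.
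Hence $\Path\C$ is a cofibration category and the exact functor
$\Path\C \to \C \times \C$ satisfies (F2) and (F3). It clearly satisfies (F1).
The constant cospan functor $\C \to \Path\C$ is exact, and $X \mapsto X_{01}$
is inverse to it up to natural weak equivalence.
\end{proof}

\subsection{Reedy cofibrant diagrams}

The results of this subsection are needed only for $\kappa = \aleph_0$. Note
that being a fibration or a weak equivalence does not depend on $\kappa$.

Let $J$ be a direct category with finite latching categories, equipped with a
subcategory of weak equivalences. A diagram $X \from J \to \C$ is
\emph{homotopical} if it preserves weak equivalences. It is \emph{Reedy
cofibrant} if each latching object $L_jX$ exists and $L_jX \to X_j$ is a
cofibration. A map $X \to Z$ of Reedy cofibrant diagrams is a \emph{Reedy
cofibration} if each $X_j \amalg_{L_jX} L_jZ \to Z_j$ is a cofibration.

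We recall the basic Reedy theory \cite[Theorems 9.3.5 and 9.3.8]{RB}.
Homotopical diagrams with levelwise cofibrations form a cofibration category
$\C^J$. Homotopical Reedy cofibrant diagrams with Reedy cofibrations form a
cofibration category $\C^J_\Rd$. In both, weak equivalences are levelwise.
Colimits of Reedy cofibrant diagrams over a finite direct category, such as
latching objects, exist and depend exactly on the diagram. They are iterated
pushouts along cofibrations, so exact functors preserve them.

A \emph{sieve} is a full subcategory that contains the source of every morphism
whose target it contains.

\begin{lemma}\label{lem:reedy}
Let $I \subseteq J$ be a sieve and $P \from \C \to \D$ a fibration.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The functors $\C^J_\Rd \to \C^I_\Rd$ and
  $\C^J_\Rd \to \C^I_\Rd \times_{\D^I_\Rd} \D^J_\Rd$ are fibrations.
\item The inclusion $\C^J_\Rd \to \C^J$ is a weak equivalence.
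\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first functor is the case of the second where $\D$ is terminal, and
that case shows that the target of the second is a cofibration category.
Isomorphisms are lifted one object of $J$ at a time. For (F2) and (F3) we must
construct $X \cto Z$, respectively $X \cto Z \weto Y$, given its restriction to
$I$ and its image under $P$. Write $Z'$ for the prescribed image of $Z$. We
define $Z_j$ for $j \notin I$ by induction on the degree. Put
$W = X_j \amalg_{L_jX} L_jZ$. For (F2), the map $X_j \to W$ is an acyclic
cofibration, hence so is $PW \cto Z'_j$, and we lift the latter along $P$. For
(F3), we lift $PW \cto Z'_j \weto PY_j$ to a factorization of $W \to Y_j$. In
both cases $Z$ is homotopical, being weakly equivalent to $X$ or $Y$.

The last construction does not require $Y$ to be Reedy cofibrant. With $I$
empty and $\D$ terminal it gives (App2) for the inclusion in (2), and (App1) is
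clear.
\end{proof}

\section{Quasicategories}\label{sec:qcat}

Here we collect what we need from the theory of Joyal and Lurie and obtain the
second fibration category.

\subsection{Slices and colimits}

For a diagram $x \from K \to \Q$ in a quasicategory, the $n$-simplices of the
slice $\Q_{x/}$ are the extensions of $x$ to $K \star \Delta[n]$. Its vertices
are the \emph{cones} $\bar x \from K^\rhd \to \Q$ under $x$. A cone is
\emph{universal} if it is an initial object of $\Q_{x/}$, that is, if
$\Q_{\bar x/} \to \Q_{x/}$ is an acyclic Kan fibration. The objects of
$\QCat_\kappa$ are the small quasicategories in which every $\kappa$-small
diagram has a universal cone. Its morphisms, called \emph{exact} functors, are
the maps preserving these cones. An \emph{isofibration} is an inner fibration
of quasicategories along which equivalences lift to equivalences with any
prescribed source.

The numbers in the following list refer to \cite{Lu}.
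\begin{enumerate}[label=(Q\arabic*)]
\item Quasicategories, isofibrations and categorical equivalences form a
  complete fibration category, whose acyclic fibrations are the acyclic Kan
  fibrations (2.2.5.1, 2.4.6.5).
\item If $p \from \Q \to \R$ is an inner fibration and $x$ is the restriction
  of $y \from L \to \Q$ to a simplicial subset, then
  $\Q_{y/} \to \Q_{x/} \times_{\R_{px/}} \R_{py/}$ is a left fibration
  (2.1.2.1). Left fibrations of quasicategories are isofibrations (2.1.1.5).
\item An edge is an equivalence if and only if it is a universal cone under its
  source (1.2.4.3).
\item A map $f \from K \to L$ is cofinal if and only if
  $\Q_{y/} \to \Q_{yf/}$ is a categorical equivalence for all
  $y \from L \to \Q$ (4.1.1.8). Right anodyne maps are cofinal (4.1.1.3).
  Examples are the inclusion of the apex into $K^\rhd$ and pushouts of
  $K \times \{1\} \to K \times \Delta[1]$. If $L$ is a quasicategory, then $f$
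  is cofinal if and only if $K \times_L L_{l/}$ is weakly contractible for all
  vertices $l$ (4.1.3.1).
\item A quasicategory with pushouts and $\kappa$-small coproducts has all
  $\kappa$-small colimits, and a functor out of it that preserves the former
  preserves the latter (4.4.2.6, 4.4.2.7).
\end{enumerate}

We also use that fully faithful, essentially surjective functors are
categorical equivalences \cite[Theorem 3.9.7]{Ci19}, in the following form.

\begin{lemma}\label{lem:criterion}
An essentially surjective functor $F \from \Q \to \R$ is a categorical
equivalence if it has the following property. For all $m \ge 1$,
$x \from \bd\Delta[m] \to \Q$ and $Y \in \R_m$ with boundary $Fx$, there is a
cone $h \from \bd\Delta[m]^\rhd = \Lambda^{m+1}[m+1] \to \Q$ under $x$ such
that $d_ih = s_{m-1}d_ix$ for $i < m$, and $Fh$ extends to an $(m+1)$-simplex
with last face $Y$.
\end{lemma}

\begin{proof}
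Mapping spaces are modeled by the Kan complexes $\HomL_\Q(a,b)$, whose
$(m-1)$-simplices are the $m$-simplices of $\Q$ with first vertex $a$ and with
$0$th face constant at $b$ \cite[Section 1.2.2]{Lu}. A map
$\bd\Delta[m-1] \to \HomL_\Q(a,b)$ together with a filler of its image in
$\HomL_\R(Fa,Fb)$ gives a pair $(x,Y)$ as in the statement. Then $d_mh$ is a
filler in $\HomL_\Q(a,b)$, and the $(m+1)$-simplex is a homotopy from $Fd_mh$
to $Y$ relative to the boundary. Thus $F$ induces bijections on the path
components and homotopy groups of mapping spaces.
\end{proof}

\subsection{The fibration category of cocomplete quasicategories}

\begin{theorem}\label{thm:qcat}
With exact isofibrations and categorical equivalences, $\QCat_\kappa$ is a
complete fibration category.
\end{theorem}

\begin{proof}
Cocompleteness and exactness are invariant under categorical equivalences, so
the factorizations of (Q1) stay in $\QCat_\kappa$. It remains to check that the
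limits of (Q1) are also limits in $\QCat_\kappa$.

Let $\Q = \Q^1 \times_{\Q^0} \Q^2$ be a pullback of exact functors, where
$\Q^2 \to \Q^0$ is an isofibration. A slice of $\Q$ is the pullback of the
corresponding slices of the $\Q^i$, again along an isofibration by (Q2). By the
dual Gluing Lemma, a cone in $\Q$ is therefore universal if its three
components are. Such a cone exists under every $\kappa$-small diagram. Indeed,
choose universal cones in $\Q^1$ and $\Q^2$. Their images in $\Q^0$ are
equivalent cones, and lifting this equivalence to the slice of $\Q^2$ makes
them equal. Any two universal cones under a diagram are equivalent, so a cone
in $\Q$ is universal exactly when its components are. Hence $\Q$ is a pullback
in $\QCat_\kappa$. Products and towers are treated in the same way, lifting one
stage at a time in a tower.
\end{proof}

\section{Frames and the semisimplicial nerve}\label{sec:frames}

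This section shows that $\nf$ is an exact functor. We first transfer lifting
problems from $\nf\C$ to a semisimplicial set $\ns\C$, and then solve them
there.

\subsection{Definitions and first properties}

A \emph{semisimplicial set} is a presheaf on the category $\sD$ of injective
maps in $\Delta$. It is $\kappa$-small if it has fewer than $\kappa$ simplices.
The forgetful functor $U$ from simplicial to semisimplicial sets preserves
colimits and has a left adjoint $A \mapsto A^+$. The nondegenerate simplices of
$A^+$ are the simplices of $A$. We write $\sD[n]$, $\bd\sD[n]$, $\sL^i[n]$,
$A \star B$ and $A^\rhd = A \star \sD[0]$ for the semisimplicial simplices,
boundaries, horns, joins and cones. The functor $(-)^+$ carries these to their
simplicial counterparts.

The category of elements $DA$ of a semisimplicial set is direct with finite
latching categories. A diagram $X \from DA \to \C$ is \emph{admissible} if it
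is Reedy cofibrant and, for each simplex $\sigma$, the inclusion of its last
vertex $v$ induces a weak equivalence $X_v \to X_\sigma$.

\begin{definition}
The $n$-simplices of the semisimplicial set $\ns\C$ are the admissible diagrams
$D\sD[n] \to \C$. An edge $X_0 \to X_{01} \leftarrow X_1$ is \emph{invertible}
if $X_0 \to X_{01}$ is also a weak equivalence.
\end{definition}

Admissibility is checked on each simplex separately, so maps $A \to \ns\C$ are
the same as admissible diagrams on $DA$. Given such an $X$ and a map $B \to A$
with $B$ $\kappa$-small, we write
\[ X(B) = \operatorname{colim}(DB \to DA \to \C). \]
For an $n$-simplex $\sigma$, the map $X(\bd\sD[n]) \to X(\sD[n])$ is the
latching map $L_\sigma X \cto X_\sigma$. A cocone on $X$ over a colimit of
semisimplicial sets is a compatible family of cocones. Hence the skeletal
filtration constructs $X(B)$ from latching maps by basic colimits. This shows
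that $X(B)$ exists and is preserved by exact functors, and that $X(-)$
preserves colimits and carries monomorphisms to cofibrations.

Let $D[n] = DU\Delta[n]$. Its objects are the nonempty nondecreasing sequences
in $[n]$. A morphism of $D[n]$ is declared a weak equivalence if its source and
target have the same last entry.

\begin{definition}[\cite{Sz14}]
The \emph{quasicategory of frames} $\nf\C$ is the simplicial set whose
$n$-simplices are the homotopical Reedy cofibrant diagrams $D[n] \to \C$.
\end{definition}

By a \emph{frame} on a simplicial set $K$ we mean a map $UK \to \ns\C$ that
sends degenerate edges to invertible ones.

\begin{lemma}\label{lem:frames}
Maps $K \to \nf\C$ correspond naturally to frames on $K$. If
$K \subseteq \Delta[n]$, these are the homotopical Reedy cofibrant diagrams on
the sieve $DUK \subseteq D[n]$.
\end{lemma}

\begin{proof}
For $K \subseteq \Delta[n]$, homotopical Reedy cofibrant diagrams are clearly
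frames. Conversely, let $X$ be a frame. By ``2 out of 3'' it is enough to check
that $X_v \to X_\sigma$ is a weak equivalence when $v$ is an entry of $\sigma$
with the same value as the last one. If $v$ is not itself last, the two entries
span a degenerate edge $e$, and both $X_v \to X_e$ and $X_e \to X_\sigma$ are
weak equivalences. This proves the second claim, and the first one for
simplices. The first follows in general because both sides carry colimits in
$K$ to limits.
\end{proof}

\begin{remark}\label{rem:detect}
Exact functors preserve frames. Conversely, suppose that a family of exact
functors jointly reflects cofibrations and weak equivalences. Then a diagram is
a frame as soon as all its images are. Indeed, by induction on the degree, its
latching objects exist and are preserved by these functors.
\end{remark}

\subsection{Removing degeneracies}

Restriction along $\sD[n] \subseteq U\Delta[n]$ defines a natural map
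$U\nf\C \to \ns\C$. Through it, every map $A^+ \to \nf\C$ has an
\emph{underlying map} $A \to \ns\C$.

\begin{proposition}\label{prop:degeneracies}
Let $P \from \C \to \D$ be a fibration and $A \subseteq B$ an inclusion of
semisimplicial sets. Consider a lifting problem as on the left and its
underlying problem on the right.
\[
\begin{tikzcd}
A^+ \ar[r] \ar[d] & \nf\C \ar[d] & A \ar[r] \ar[d] & \ns\C \ar[d] \\
B^+ \ar[r] & \nf\D & B \ar[r] & \ns\D
\end{tikzcd}
\]
Every solution of the right one underlies a solution of the left one.
\end{proposition}

\begin{proof}
By skeletal induction we may assume that the inclusion is
$\bd\sD[n] \subseteq \sD[n]$. For $K \subseteq \Delta[n]$ let
$\Sd K \subseteq DUK$ be the sieve of strictly increasing sequences. Put
$J = D[n]$ and $I = DU\bd\Delta[n] \cup \Sd\Delta[n]$. By Lemma
\ref{lem:frames}, the claim is that the fibration
\begin{equation}\label{eq:corner}
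\C^J_\Rd \to \C^I_\Rd \times_{\D^I_\Rd} \D^J_\Rd
\end{equation}
is surjective on objects. By Lemma \ref{lem:acyclic} it suffices to show that
it is acyclic.

For $\sigma \in DUK$, let $q\sigma \in \Sd K$ be obtained by deleting
repetitions. Let $s\sigma$ be obtained by appending one new entry to each block
of equal entries. On morphisms, $s$ sends new entries to new entries. The
inclusions of the old and of the new entries are natural weak equivalences
$\sigma \to s\sigma \leftarrow q\sigma$, and $q$ is the identity on $\Sd K$.
Hence the restriction $\C^{DUK} \to \C^{\Sd K}$ is a weak equivalence. By Lemma
\ref{lem:reedy}, $\C^{DUK}_\Rd \to \C^{\Sd K}_\Rd$ is an acyclic fibration.

The functor $\C^I_\Rd \to \C^{\Sd\Delta[n]}_\Rd$ is a pullback of this acyclic
fibration for $K = \bd\Delta[n]$. Comparing it with the case $K = \Delta[n]$
shows that $\C^J_\Rd \to \C^I_\Rd$ is acyclic. The same holds for $\D$, so
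\eqref{eq:corner} is acyclic by stability under pullback and ``2 out of 3''.
\end{proof}

\subsection{Filling horns}

In this subsection and the next, $A$ and $B$ are $\kappa$-small semisimplicial
sets and $P \from \C \to \D$ is a fibration. Statements about a single
cofibration category are obtained by taking $\D$ to be terminal.

\begin{lemma}\label{lem:cone}
Let $X \from A^\rhd \to \ns\C$ and let $v$ be the apex. Then
$X_v \to X(A^\rhd)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The cone $(\Sk^dA)^\rhd$ arises from $(\Sk^{d-1}A)^\rhd$ by attaching copies of
$\sD[d]^\rhd$ along $\bd\sD[d]^\rhd$. So it suffices to show that each
cofibration $X(\bd\sD[d]^\rhd) \to X(\sD[d]^\rhd)$ is acyclic. We use induction
on $d$. The cases below $d$ prove the lemma for $\bd\sD[d]$, so $X_v$ maps to
the source by a weak equivalence. It maps to the target by a weak equivalence
since $X$ is admissible.
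\end{proof}

All our fillers are built by mapping the new simplices into a single object.

\begin{lemma}\label{lem:extend}
Let $A \subseteq B$, and let $X \from A \to \ns\C$ and $Y \from B \to \ns\D$
satisfy $PX = Y|A$. Let $g \from X(A) \to Z$ be a morphism of $\C$ and let
$h \from Y(B) \to PZ$ extend $Pg$. Whenever $v$ is the last vertex of a simplex
of $B \setminus A$, assume that $Y_v \to PZ$ is a weak equivalence, and that so
is $X_v \to Z$ if $v \in A$. Then $X$ extends to a lift of $Y$, and $g$ extends
to $X(B)$, so that $X_\sigma \to Z$ is a weak equivalence for all
$\sigma \in B \setminus A$.
\end{lemma}

\begin{proof}
We extend $X$ over $Y$ and $g$ over $h$ by induction on dimension. Let
$\sigma \in B \setminus A$ have last vertex $v$. The image of
$L_\sigma X \to Z$ factors as $L_\sigma Y \cto Y_\sigma \weto PZ$. By (F3) this
lifts to $L_\sigma X \cto X_\sigma \weto Z$. The map $X_v \to Z$ is a weak
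equivalence, by hypothesis if $v \in A$ and by construction otherwise. Hence so
is $X_v \to X_\sigma$.
\end{proof}

\begin{proposition}\label{prop:join}
Let $A \subseteq B$ and $m \ge 0$. A lifting problem
\[
\begin{tikzcd}
(A \star \sD[m]) \cup (B \star \bd\sD[m]) \ar[r, "X"] \ar[d] & \ns\C \ar[d] \\
B \star \sD[m] \ar[r, "Y"] & \ns\D
\end{tikzcd}
\]
has a solution whenever $X(A) \to X(B)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $v_0, \dots, v_m$ be the vertices of $\sD[m]$ and identify $\sD[j]$ with
the face spanned by $v_0, \dots, v_j$. Put $B_j = B \star \sD[j]$ and
$H_j = (A \star \sD[j]) \cup (B \star \bd\sD[j])$, with $B_{-1} = B$ and
$H_{-1} = A$. Sorting simplices by whether they contain $v_j$ gives
\[
B_j = B_{j-1}^\rhd, \qquad H_j = H_{j-1}^\rhd \amalg_{H_{j-1}} B_{j-1}
\qquad (0 \le j \le m).
\]
Suppose that $X(H_{j-1}) \cto X(B_{j-1})$ is acyclic, as it is for $j = 0$.
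Then so is its pushout $X(H_{j-1}^\rhd) \cto X(H_j)$, and Lemma \ref{lem:cone}
shows that $X_{v_j} \to X(H_j)$ is a weak equivalence. If $j < m$, the same
lemma applied to $B_j$ now shows that $X(H_j) \cto X(B_j)$ is acyclic. By
induction, $X_{v_m} \to X(H_m)$ is a weak equivalence.

The map $Y_{v_m} \to Y(B_m)$ is a weak equivalence by Lemma \ref{lem:cone}, so
$PX(H_m) \cto Y(B_m)$ is acyclic. By (F2) it lifts to an acyclic cofibration
$X(H_m) \to Z$. Every simplex of $B_m \setminus H_m$ has last vertex $v_m$, so
Lemma \ref{lem:extend} applies with $h = \id$.
\end{proof}

\begin{corollary}\label{cor:inner}
The map $\nf P$ is an inner fibration. In particular, $\nf\C$ is a
quasicategory.
\end{corollary}

\begin{proof}
For $0 < i < n$, the inclusion $\sL^i[n] \subseteq \sD[n]$ is the one in
Proposition \ref{prop:join} with $A = \sL^i[i]$, $B = \sD[i]$ and
$m = n - i - 1$. Both $A$ and $B$ are cones with apex $i$, so $X(A) \to X(B)$
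is a weak equivalence by Lemma \ref{lem:cone}. Now apply Proposition
\ref{prop:degeneracies}.
\end{proof}

\subsection{Cocompleteness and exactness}

Call a cone $(A^+)^\rhd \to \nf\C$ \emph{good} if its underlying map $X$
induces a weak equivalence $X(A) \to X(A^\rhd)$.

\begin{proposition}\label{prop:colimits}
Every diagram $x \from A^+ \to \nf\C$ has a good cone. A cone under $x$ is
universal if and only if it is good.
\end{proposition}

\begin{proof}
Let $X$ underlie $x$. Apply Lemma \ref{lem:extend} to $A \subseteq A^\rhd$ and
$g = \id_{X(A)}$. The resulting retraction $X(A^\rhd) \to X(A)$ is a weak
equivalence by Lemma \ref{lem:cone}. So Proposition \ref{prop:degeneracies}
yields a good cone $t$ under $x$.

If $s$ is any good cone, then Propositions \ref{prop:join} (with $B = A^\rhd$)
and \ref{prop:degeneracies} say that $(\nf\C)_{s/} \to (\nf\C)_{x/}$ is an
acyclic Kan fibration. Thus $s$ is universal.

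Conversely, let $s$ be universal. Since $s$ and $t$ are both initial, the slice
$(\nf\C)_{x/}$ has a $2$-simplex with vertices $s, t, s$ whose long edge is
degenerate. Its underlying map $X \from A \star \sD[2] \to \ns\C$ gives
\[
X(A) \xrightarrow{a} X(A \star \sD[0]) \xrightarrow{b} X(A \star \sD[1])
\xrightarrow{c} X(A \star \sD[2]).
\]
The composite $ba$ factors through $X(A \star \{1\})$, so it is a weak
equivalence by the goodness of $t$ and Lemma \ref{lem:cone}. The edge $02$ is
invertible, being degenerate in $\nf\C$. Hence by Lemma \ref{lem:cone} the
object $X_0$ maps by weak equivalences to both the source and the target of
$cb$, and $cb$ is a weak equivalence. By ``2 out of 6'' so is $a$.
\end{proof}

\begin{corollary}\label{cor:equivalences}
An edge of $\nf\C$ is an equivalence if and only if its underlying edge is
invertible.
\end{corollary}

\begin{proof}
Take $A = \sD[0]$ and use (Q3).
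\end{proof}

\begin{theorem}\label{thm:exact}
The functor $\nf$ takes values in $\QCat_\kappa$ and is exact and continuous.
\end{theorem}

\begin{proof}
Pushouts and coproducts are indexed by simplicial sets of the form $A^+$, and
exact functors preserve good cones. So $\nf$ lands in $\QCat_\kappa$ by
Proposition \ref{prop:colimits} and (Q5). It preserves the limits constructed
in Theorem \ref{thm:cofcat} by Remark \ref{rem:detect}.

Let $P$ be a fibration. Let $X_0$ be a vertex of $\ns\C$ and $Y$ an invertible
edge of $\ns\D$ with source $PX_0$. By (F2), $Y_0 \to Y_{01}$ lifts to an
acyclic cofibration $X_0 \to Z$. Lemma \ref{lem:extend} then lifts $Y$ to an
edge with source $X_0$, which is invertible by ``2 out of 3''. By Proposition
\ref{prop:degeneracies} and Corollaries \ref{cor:inner} and
\ref{cor:equivalences}, $\nf P$ is an isofibration.

Finally, let $P$ be acyclic. Given $X \from \bd\sD[n] \to \ns\C$ and a filler
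$Y$ of $PX$, lift the cofibration $PX(\bd\sD[n]) \cto Y(\sD[n])$ by Lemma
\ref{lem:acyclic}. The extended diagram is admissible because $P$ reflects weak
equivalences. By Proposition \ref{prop:degeneracies}, $\nf P$ is an acyclic Kan
fibration.
\end{proof}

\section{Diagrams in cocomplete quasicategories}\label{sec:diagrams}

We now verify the approximation properties for $\nf$. We present a given
$\Q \in \QCat_\kappa$ by a cofibration category $\Dg\Q$, and then turn exact
functors $\Q \to \nf\C$ into exact functors defined on $\Dg\Q$.

\subsection{The category of diagrams}

Let $\Dg\Q$ be the category of $\kappa$-small simplicial sets over $\Q$. To
keep it small, we use a set of simplicial sets that represents all isomorphism
classes. A morphism $(K,x) \to (L,y)$ is a \emph{cofibration} if it is
injective, and a \emph{weak equivalence} if $\Q_{y/} \to \Q_{x/}$ is a
categorical equivalence. Cofinal maps are weak equivalences by (Q4). So is
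$(K,x) \to (K^\rhd,\bar x)$ when $\bar x$ is universal.

\begin{proposition}
The category $\Dg\Q$ is a cofibration category.
\end{proposition}

\begin{proof}
Basic colimits are formed in simplicial sets, where they preserve
monomorphisms. The functor $(K,x) \mapsto \Q_{x/}$ carries colimits to limits
over $\Q$. By (Q1) and (Q2), a cofibration is acyclic exactly when this functor
sends it to an acyclic Kan fibration. Those are stable under pullbacks,
products over $\Q$ and limits of towers, which gives the axioms on acyclic
cofibrations. The ``2 out of 6'' property is clear. Finally, factor $K \to L$
through the mapping cylinder $M = (K \times \Delta[1]) \amalg_{K \times \{1\}} L$.
The map $M \to L$ is a weak equivalence since it has a right anodyne section.
\end{proof}

Consider the diagram $\Psi \from DU\Q \to \Dg\Q$ that sends $\sigma \in \Q_n$
to $(\Delta[n],\sigma)$. Its latching maps are the inclusions
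$\bd\Delta[n] \subseteq \Delta[n]$, and inclusions of last vertices are
cofinal. For a degenerate edge, both vertex inclusions are sections of one
morphism $\Delta[1] \to \Delta[0]$ of $\Dg\Q$, so both are weak equivalences.
Thus $\Psi$ is a frame, which we also regard as a map $\Q \to \nf\Dg\Q$. Note
that $\Psi(A) = A^+$ for every $\kappa$-small $A$ over $U\Q$.

\begin{proposition}\label{prop:psi}
The map $\Psi \from \Q \to \nf\Dg\Q$ is a categorical equivalence.
\end{proposition}

\begin{proof}
Let $Y$ be a vertex of $\nf\Dg\Q$ with underlying object $(K,y)$. Choose a
universal cone $K^\rhd \to \Q$ under $y$, with apex $b$. The cospan
$K \to K^\rhd \leftarrow \Delta[0]$ is an invertible edge of $\ns\Dg\Q$. By
Proposition \ref{prop:degeneracies} and Corollary \ref{cor:equivalences} it
underlies an equivalence $Y \to \Psi b$. So $\Psi$ is essentially surjective.

Now let $x$ and $Y$ be as in Lemma \ref{lem:criterion}. The top latching map of
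the simplex underlying $Y$ is an inclusion $(\bd\Delta[m],x) \subseteq (K,y)$
for which $\{m\} \to K$ is a weak equivalence. The horn $\Lambda^m[m]$ is a
cone with apex $m$, so $\Lambda^m[m] \to K$ is an acyclic cofibration. Hence
every cone under $x|\Lambda^m[m]$ extends to a cone
$\bar y \from K^\rhd \to \Q$ under $y$. Apply this to the cone
\[ \Lambda^m[m]^\rhd \to \Lambda^m[m] \xrightarrow{x} \Q \]
that collapses the apex onto $m$, and put $h = \bar y|\bd\Delta[m]^\rhd$. Then
$d_ih = s_{m-1}d_ix$ for $i < m$.

Together, $\Psi h$ and $Y$ form a map $\bd\Delta[m+1] \to \nf\Dg\Q$. The
colimit of its underlying diagram is $\bd\Delta[m]^\rhd \cup K$. This is a
subobject of $(K^\rhd,\bar y)$, and the last vertex maps to the apex, whose
inclusion is cofinal. So $(K^\rhd,\bar y)$ defines a filler in $\ns\Dg\Q$.
Proposition \ref{prop:degeneracies} lifts it to the simplex required by Lemma
\ref{lem:criterion}.
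\end{proof}

\subsection{Realizing diagrams}\label{sec:weights}

Given a frame $X$ on $\Q$, we would like to send $K \in \Dg\Q$ to $X(UK)$. If
$\kappa = \aleph_0$ this is not defined, since $UK$ is infinite for nonempty
$K$. We therefore approximate $UK$ by finite subobjects.

Define the \emph{weight} of a monotone map $\varphi \from [m] \to [n]$ by
\[
w(\varphi) = \sum_{i \in \operatorname{im}\varphi}
\bigl(1 + \lfloor |\varphi^{-1}(i)|/2 \rfloor\bigr).
\]
We have $(m+1)/2 \le w(\varphi) \le m+1$, and the weight does not increase when
fibers are shrunk or merged. A simplex of $K$ is uniquely of the form
$\tau\varphi$ with $\tau$ nondegenerate and $\varphi$ surjective, and we give
it the weight $w(\varphi)$. By the remark on merging fibers, $\tau\varphi$ has
weight at most $w(\varphi)$ for arbitrary $\tau$ and $\varphi$.

It follows that the simplices of weight at most $k$ form a semisimplicial
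subset $U_kK \subseteq UK$, functorially in $K$. It contains all simplices of
dimension less than $k$, and it is finite if $K$ is. The functor $U_k$
preserves monomorphisms. It also preserves pushouts along a monomorphism
$K \subseteq L$, since monomorphisms preserve weights and the simplices of
$L \setminus K$ keep their weights in the pushout. We set $U_\infty = U$.

\begin{lemma}\label{lem:weights}
Let $K \in \Dg\Q$. If $\kappa = \aleph_0$, let $k > \max(2,\dim K)$ be an
integer, and otherwise let $k = \infty$. Then $(U_kK)^+ \to K$ is a weak
equivalence in $\Dg\Q$.
\end{lemma}

\begin{proof}
By skeletal induction and the Gluing Lemma it suffices to show that
$(U_k\Delta[n])^+ \to \Delta[n]$ is cofinal for $\max(2,n) < k \le \infty$. The
preimage of the face $\Delta[n]_{i/}$ is isomorphic to $(U_k\Delta[n-i])^+$. By
(Q4) it is thus enough to see that $U_k\Delta[n]$ has contractible realization
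for all such $n$.

It contains the $2$-skeleton of $U\Delta[n]$. Its fundamental groupoid is
therefore generated by edges $e_{ij}$ for $i \le j$ with relations
$e_{jl}e_{ij} = e_{il}$, so it is simply connected.

To compute homology, let $T$ be the complex with one generator $t^a$ in each
degree $a \ge 0$, where $dt^a = t^{a-1}$ for odd $a$ and $dt^a = 0$ for even
$a$. Up to a shift, the augmented cellular complex of $U\Delta[n]$ is
$T^{\otimes(n+1)}$. Here the simplex with fibers of sizes $a_0, \dots, a_n$
corresponds to $t^{a_0} \otimes \dots \otimes t^{a_n}$. Now $T$ is the direct
sum of the contractible complexes $T_j = \langle t^{2j}, t^{2j+1} \rangle$. So
the augmented complex of $U_k\Delta[n]$ is the direct sum of the parts of
weight at most $k$ of the complexes $T_{j_0} \otimes \dots \otimes T_{j_n}$. If
all $j_i$ are $0$, this part is everything, because $k > n$. If some $j_i > 0$,
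then both generators of $T_{j_i}$ contribute the same weight, so $T_{j_i}$
remains a tensor factor of this part. Every summand is therefore contractible.
\end{proof}

For $\kappa > \aleph_0$ let $\tC = \C$ and $\iota = \id$. For
$\kappa = \aleph_0$ let $\tC$ be the following category of germs. An object is
a sequence of weak equivalences $Y_l \weto Y_{l+1} \weto \cdots$ in $\C$,
starting at any index $l$. A morphism is a natural transformation defined for
all large indices, and two are identified if they eventually agree. It is a
cofibration or a weak equivalence if its components eventually are. Let
$\iota \from \C \to \tC$ be the constant sequence functor.

\begin{lemma}\label{lem:germs}
The category $\tC$ is a cofibration category and $\iota$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\kappa = \aleph_0$. Basic colimits are finite, so they can be formed
levelwise at large indices, and they lie in $\tC$ by the Gluing Lemma. To
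factor a morphism $X \to Y$ defined from $l$ on, choose
$X_l \cto Z_l \weto Y_l$ and put $Z_k = X_k \amalg_{X_l} Z_l$. The maps
$Z_l \to Z_k$ are weak equivalences by the Gluing Lemma, hence so are the maps
$Z_k \to Y_k$. The other axioms are inherited from $\C$. Clearly $\iota$ is
exact and satisfies (App1). A morphism $\iota A \to Y$ factors as
$\iota A \to \iota Y_l \weto Y$ for large $l$, which gives (App2).
\end{proof}

\begin{proposition}\label{prop:phi}
Let $F \from \Q \to \nf\C$ be exact and let $X \from DU\Q \to \C$ be the
corresponding frame. There are an exact functor $\Phi \from \Dg\Q \to \tC$ and
a natural weak equivalence $\theta \from \iota X \to \Phi\Psi$ of diagrams
$DU\Q \to \tC$.
\end{proposition}

\begin{proof}
We first claim the following for any map $A \to B$ of $\kappa$-small
semisimplicial sets over $U\Q$.
\begin{itemize}
\item[$(*)$] If $A^+ \to B^+$ is a weak equivalence in $\Dg\Q$, then
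  $X(A) \to X(B)$ is a weak equivalence in $\C$.
\end{itemize}
Indeed, a universal cone under $B^+ \to \Q$ then restricts to a universal cone
under $A^+ \to \Q$, and $F$ preserves both. By Proposition \ref{prop:colimits},
the maps $X(A) \to X(A^\rhd)$ and $X(B) \to X(B^\rhd)$ are weak equivalences.
So is $X(A^\rhd) \to X(B^\rhd)$ by Lemma \ref{lem:cone}, which proves $(*)$.

Now set
\[
\Phi K =
\begin{cases}
X(UK) & \text{if } \kappa > \aleph_0, \\
\bigl(X(U_kK)\bigr)_{k > \max(2,\dim K)} & \text{if } \kappa = \aleph_0.
\end{cases}
\]
By Lemma \ref{lem:weights} and $(*)$, the sequence in the second line consists
of weak equivalences, and in both cases $\Phi$ preserves weak equivalences. It
preserves cofibrations and basic colimits by the corresponding properties of
$U$, $U_k$ and $X(-)$. So $\Phi$ is exact.

For $\sigma \in \Q_n$, the inclusions $\sD[n] \subseteq U_k\Delta[n]$ for
$k > n$ induce $\theta_\sigma \from \iota X_\sigma \to \Phi(\Delta[n],\sigma)$,
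naturally with respect to face maps. For large $k$, the map
$\Delta[n] \to (U_k\Delta[n])^+$ is a section of the weak equivalence of Lemma
\ref{lem:weights}. Hence $\theta_\sigma$ is a weak equivalence by $(*)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
The exact functor $\nf \from \CofCat_\kappa \to \QCat_\kappa$ induces an
equivalence $\Ho\CofCat_\kappa \to \Ho\QCat_\kappa$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:exact} and the dual of the Approximation Theorem, two
things remain to be checked.

\emph{The functor $\nf$ reflects weak equivalences.} Let $G \from \C \to \D$ be
exact with $\nf G$ a categorical equivalence. Since $\nf$ preserves weak
equivalences, we may factor $G$ and assume that it is a fibration. Then $\nf G$
is an acyclic Kan fibration.

For a morphism $f \from a \to b$ of a cofibration category, a factorization
$a \amalg b \cto c \weto b$ of $(f,\id)$ is an edge of the semisimplicial
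nerve. We call it a \emph{cylinder} of $f$. It is invertible exactly when $f$
is a weak equivalence. By Proposition \ref{prop:degeneracies} it underlies an
edge of the quasicategory of frames, whose source may be any vertex over $a$.
Now $G$ preserves cylinders and $\nf G$ reflects equivalences, so $G$ satisfies
(App1) by Corollary \ref{cor:equivalences}.

Given $f \from Ga \to b$, choose a vertex $\tilde a$ of $\nf\C$ over $a$.
Choose an edge of $\nf\D$ that starts at the image of $\tilde a$ and lies over
a cylinder $Ga \amalg b \cto c \weto b$ of $f$. Lift it along $\nf G$ to an
edge starting at $\tilde a$. The underlying edge of the lift contains a
morphism $a \to c'$ whose image is $Ga \to c$. Thus $f$ factors as
$Ga \to Gc' \weto b$, which proves (App2). So $G$ is a weak equivalence.

\emph{Every exact functor $F \from \Q \to \nf\C$ is the composite of a
categorical equivalence $\Q \to \nf\E$ and the image of an exact functor
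$\E \to \C$.} Take $X$, $\Phi$ and $\theta$ from Proposition \ref{prop:phi}.
Using $\Phi$ and $\iota$, form
\[ \E = \Dg\Q \times_{\tC} \Path\tC \times_{\tC} \C. \]
By Brown's factorization lemma and Lemma \ref{lem:germs}, the functor
$\Path\tC \times_{\tC} \C \to \tC$ is an acyclic fibration. Hence $\E$ is a
cofibration category and $\E \to \Dg\Q$ is an acyclic fibration. The triple
\[
\bigl(\Psi,\ \Phi\Psi \xrightarrow{\id} \Phi\Psi \xleftarrow{\theta} \iota X,\
X\bigr)
\]
is a diagram $DU\Q \to \E$. It is a frame by Remark \ref{rem:detect}, because
cofibrations and weak equivalences of $\Path\tC$ are levelwise. We obtain a
commutative diagram
\[
\begin{tikzcd}
& \Q \ar[dl, "\Psi"'] \ar[d] \ar[dr, "F"] & \\
\nf\Dg\Q & \nf\E \ar[l, "\sim"] \ar[r] & \nf\C.
\end{tikzcd}
\]
By Proposition \ref{prop:psi} and ``2 out of 3'', the vertical map is a
categorical equivalence, and in particular it is exact. This is the dual of
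(App2) for $\nf$.
\end{proof}

\begin{thebibliography}{Sz17}

\bibitem[Br]{Br} K.~S. Brown, \emph{Abstract homotopy theory and generalized
sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[Ch]{Ch} E.~M. Cherradi, \emph{Flat functors in the context of
fibration categories}, arXiv:2602.17347 (2026).

\bibitem[Ci10]{Ci10} D.-C. Cisinski, \emph{Cat\'egories d\'erivables}, Bull.
Soc. Math. France \textbf{138} (2010), 317--393.

\bibitem[Ci19]{Ci19} D.-C. Cisinski, \emph{Higher Categories and Homotopical
Algebra}, Cambridge University Press, 2019.

\bibitem[Ha]{Ha} Y. Harpaz, \emph{Quasi-unital $\infty$-categories}, Algebr.
Geom. Topol. \textbf{15} (2015).

\bibitem[KS]{KS} K. Kapulkin and K. Szumi{\l}o, \emph{Quasicategories of frames
of cofibration categories}, Appl. Categ. Structures \textbf{25} (2017);
arXiv:1506.08681.

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics
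Studies 170, Princeton University Press, 2009.

\bibitem[Me]{Me} L. Meier, \emph{Fibration categories are fibrant relative
categories}, Algebr. Geom. Topol. \textbf{16} (2016), 3271--3300.

\bibitem[RB]{RB} A. R\u{a}dulescu-Banu, \emph{Cofibrations in Homotopy Theory},
arXiv:math/0610009.

\bibitem[RS]{RS} C.~P. Rourke and B.~J. Sanderson, \emph{$\Delta$-sets I:
Homotopy theory}, Quart. J. Math. Oxford \textbf{22} (1971), 321--338.

\bibitem[Sa]{Sa} C. Sattler, \emph{Constructive homotopy theory of marked
semisimplicial sets}, arXiv:1809.11168 (2018).

\bibitem[Sc]{Sc} S. Schwede, \emph{The $p$-order of topological triangulated
categories}, J. Topol. \textbf{6} (2013), 868--914.

\bibitem[St]{St} W. Steimle, \emph{Degeneracies in quasi-categories},
arXiv:1702.08696 (2017).

\bibitem[Sz14]{Sz14} K. Szumi{\l}o, \emph{Two models for the homotopy theory of
cocomplete homotopy theories}, arXiv:1411.0303 (2014).

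\bibitem[Sz17]{Sz17} K. Szumi{\l}o, \emph{Homotopy theory of cocomplete
quasicategories}, Algebr. Geom. Topol. \textbf{17} (2017), 765--791.

\end{thebibliography}

\end{document}
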